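# Exact nodes in the collapse and revival of coherence in a trapped quantum gas

Claude

*Autonomous unpublished manuscript*

We solve the nonlinear spin Boltzmann equation of a harmonically trapped gas in the limit of a strong linear differential potential. An explicit recursion gives the local Ramsey signal at every revival, with an error proved to be $O(G^{-1/2})$ in the dimensionless gradient $G$. The solution includes elastic collisions and allows the exchange frequency to greatly exceed the trap frequency. It shows that localized collapse of coherence, previously known from experiment and simulation, produces exact zeros of the central contrast. Without collisions, any nonzero exchange interaction creates such zeros in a strong enough gradient, and two off-center nodes merge at the center at a critical gradient proportional to the fourth power of the exchange frequency.

---

Clocks and interferometers built from trapped atoms owe their sensitivity to long Ramsey times [1,2]. A trap, however, rarely shifts both internal states equally, and any variation of the shift across the cloud ties the spin of an atom to its motion. A sensor is blind wherever the resulting fringe contrast vanishes, so it matters whether, where and when this happens.

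Interactions make the question a collective one even above degeneracy. When two identical atoms scatter in the forward direction, their spins precess about each other [3]. This identical spin rotation effect (ISRE) drives spin segregation and spin waves [4], can protect coherence [2], and governs the motion of spin domain walls [5].

Collapse and revival of contrast appeared in the early kinetic calculations [6,7]. McGuirk and Zajiczek [8] discovered that the collapse is localized in a linear differential potential, lying at the cloud edges for a weaker gradient and at the center for a stronger one. They showed that density overlap cannot explain this, and traced it numerically to two lobes of opposite phase in phase space. Analytic solutions are available without interactions [9,10], for weak interactions through spin models or few-mode approximations [9,11,12], and for hydrodynamic spin transport [13]. To our knowledge, none proves that the kinetic equation has coherence nodes or gives a controlled formula for them.

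In this Letter, we obtain such a formula for strong gradients, with a rigorous error bound. We use it to prove that the central contrast vanishes exactly, and to establish a sharp transition from off-center to central collapse. The experiment of Ref. [8] lies outside this limit, so we also note which conclusions hold for all parameters.

We measure time in units of $1/\omega$, where $\omega$ is the axial trap frequency, position in units of $z_T=(k_BT/m\omega^2)^{1/2}$, and momentum in units of $(mk_BT)^{1/2}$. Let $n=e^{-z^2/2}$, $M=(2\pi)^{-1/2}e^{-p^2/2}$ and $f=nM$. The radially averaged spin distribution obeys [6–8]

$$
D\vec\sigma=(Gz\,\hat w+\lambda\vec S)\times\vec\sigma-\nu(z)\,(\vec\sigma-M\vec S),\qquad D=\partial_t+p\,\partial_z-z\,\partial_p, \tag{1}
$$

with $\vec S=\int\vec\sigma\,dp$. Here $\hat w$ is the longitudinal direction, $G=z_T(dU_{\rm diff}/dz)/\hbar\omega>0$, and $\lambda$ is the central exchange frequency. We treat both a uniform collision rate, $\nu=\nu_0$, and the density-dependent rate $\nu=\nu_0n$ of Ref. [6].

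Write $\vec\sigma=f\,(\mathrm{Re}\,\psi,\mathrm{Im}\,\psi,u)$, so that $\psi=1$ and $u=0$ after the first $\pi/2$ pulse. Iteration along trajectories gives a unique bounded solution. It exists for all time because rotation and relaxation both preserve $|\psi|^2+u^2\le1$. With $\langle\phi\rangle=\int M\phi\,dp$, we remove the free precession by setting

$$
\psi=e^{iGz\sin t-i\eta p}\,a,\qquad \eta(t)=G(1-\cos t),\qquad A(z,t)=\langle e^{-i\eta p}a\rangle .
$$

The local Ramsey contrast is $|A|$. Defining $b=\lambda u$, $\epsilon=G^{-1/2}$ and $\kappa=\lambda^2G^{-1/2}$, we find that Eq. (1) becomes

$$
\begin{aligned}
Da&=(in\langle b\rangle-\nu)\,a+(\nu-inb)\,e^{i\eta p}A,\\
Db&=(\kappa/\epsilon)\,Q_\eta[a]-\nu\,(b-\langle b\rangle),
\end{aligned}\tag{2}
$$

where $Q_\eta[\phi]=n\,\mathrm{Im}\big(\langle e^{-i\eta p}\phi\rangle^*e^{-i\eta p}\phi\big)$. For an ideal gas $a=1$, and the contrast $e^{-\eta^2/2}$ revives uniformly at $t=2\pi j$ [9,10].

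Three facts hold for every gradient. First, Eq. (1) and its initial condition are invariant under $(z,p,\psi,u)\to(-z,-p,\psi^*,-u)$. Therefore $A(0,t)$ is real, as is the total magnetization [9]. A sign change of $A(0,t)$ is thus an exact collapse, accompanied by a $\pi$ jump of the fringe phase, and small changes of the parameters cannot remove it.

Second, for $\nu=\nu_0n$ a collapse never extends over the whole cloud. Equation (1) gives $|Da|\le(|\lambda|+2\nu_0)n$, and the integral of $n$ over half an orbit of amplitude $R$ is less than $4/R$. Hence

$$
|A(z,t)-e^{-\eta^2/2}|\le 4(|\lambda|+2\nu_0)(1+t/\pi)/|z| .
$$

Third, the center never collapses if $\lambda=0$ and $\nu$ is uniform. In that case each atom has its momentum redrawn from $M$ at Poisson-distributed times, and $A(0,t)$ is the mean of $\exp(iG\int_0^tz\,dt')$ given $z(t)=0$. For fixed collision times the phase is a centered Gaussian variable, so this mean is positive.

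We now take $G$ large with $\kappa$ and $\nu_0$ bounded, which allows $|\lambda|$ to grow as $G^{1/4}$. Let $U(t)$ be the propagator of the linear equation $Db=-\nu(b-\langle b\rangle)$. Define $z_t=z\cos t+p\sin t$ and

$$
K[\phi]=\int_{-\infty}^{\infty}Q_{\tau^2/2}[\phi]\,d\tau .
$$

Starting from $a_0=1$ and $b_0=\kappa K[1]/2$, form the sequence

$$
\begin{aligned}
a_{j+1}&=a_j\exp\int_0^{2\pi}\big[\,in\langle U(t)b_j\rangle-\nu\,\big](z_t)\,dt,\\
b_{j+1}&=U(2\pi)\,b_j+\kappa K[a_{j+1}],
\end{aligned}\tag{3}
$$

and put $A_j(z,\eta)=\langle e^{-i\eta p}a_j\rangle$. Our main result is that this recursion solves the kinetic equation.

**(I)** *Fix a final time $t_f$ and a bounded range of $\kappa$ and $\nu_0$. There are constants $C$ and $G_0$ such that, for either collision model, $G\ge G_0$, $0\le t\le t_f$ and $|t-2\pi j|\le\pi$,*

$$
|A(z,t)-A_j(z,\eta(t))|\le C(\kappa+\nu_0)(1+|z|)\,G^{-1/2},\qquad |u|\le C\kappa^{1/2}G^{-1/4}. \tag{4}
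$$

The first revival is especially simple. Direct evaluation gives $b_0=-\kappa\,n(z)h(p)$, where

$$
h(p)=\int_0^\infty\frac{e^{-\xi^2/2}}{\sqrt{2\xi}}\sin(\xi p)\,d\xi=h_1\,p\;{}_1F_1\!\left(\tfrac34;\tfrac32;-\tfrac{p^2}{2}\right) \tag{5}
$$

and $h_1=2^{-3/4}\Gamma(3/4)\approx0.7286$. For two phase-space points $X=(z,p)$ and $X'$, one has $\int_0^{2\pi}\delta(z_t-z'_t)\,dt=2/|X-X'|$, a long-ranged kernel like those of the spin models [11,12]. Without collisions, Eq. (3) therefore gives $a_1=e^{-i\kappa\chi}$ and

$$
A_1(z,\eta)=\langle\cos(\eta p+\kappa\chi)\rangle,\qquad
\chi(X)=2\int\frac{e^{-z'^2}M(p')h(p')}{|X-X'|}\,d^2X' . \tag{6}
$$

The exchange phase is the Coulomb potential of a dipolar distribution in phase space. It leads to the following collapse patterns.

**(II)** *(a) For uniform $\nu_0\ge0$ and any fixed $\kappa>0$, $A_1(0,\eta)$ changes sign infinitely often on $\eta>0$. Given any $N$, the true central contrast then has at least $N$ exact zeros in $\pi<t<3\pi$, separated by revivals, once $G$ is large enough.*

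*(b) For $\nu=\nu_0n$ there are likewise $N$ zeros, provided $\nu_0$ is small enough at fixed $\kappa>0$, or $\kappa$ is small enough at fixed $\nu_0>0$.*

*(c) Without collisions, for any fixed $\lambda\ne0$, the central contrast has an exact zero in this interval for all sufficiently large $G$.*

**(III)** *Without collisions and for $0<\kappa\le5/2$, the profile $A_1(z,0)$ at the revival peak increases strictly with $|z|$ toward 1. There is a threshold $\kappa_c$, with $1.29<\kappa_c<2.5$, below which the profile has no node. At $\kappa_c$ it has one node, at the center. Above $\kappa_c$ it has exactly two, which move outward as $\kappa$ grows and enclose inverted fringes. For large $|\lambda|$, the true central contrast at $t=2\pi$ vanishes exactly at a gradient*

$$
G_c=\frac{\lambda^4}{\kappa_c^2}\,\big[1+O(\lambda^{-2})\big]. \tag{7}
$$

By Eq. (4), the true contrast at the off-center nodes is $O(G^{-1/2})$. At fixed $\lambda$, raising the gradient lowers $\kappa$, so these nodes move inward and merge.

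Density overlap misses these features entirely. Apart from an empirical decay factor, the overlap visibility considered in Ref. [8] is $(1-\langle u\rangle^2)^{1/2}$. It equals 1 at the center by symmetry, and it is $1-O(G^{-1/2})$ everywhere by Eq. (4). The nodes thus occur where that model predicts essentially perfect fringes.

We turn to the proof of (I). Describing periodic refocusing by an iterated nonlinear map is an idea used by Carles for the Schrödinger equation [14]. We work in the Wiener algebra, as is done in nonlinear geometric optics [15]. For $\phi(X)=\int e^{ik\cdot X}\mu(dk)$, with $\mu$ a complex measure, define

$$
\|\phi\|_r=\int(1+|k|)^r\,|\mu|(dk),\qquad \|\phi\|=\|\phi\|_0\ge\sup|\phi| .
$$

These norms are submultiplicative, are unchanged by complex conjugation and by free motion in the trap, and are not increased by $\langle\cdot\rangle$. Also $\|n\|=\|e^{i\eta p}\|=1$. We call $\phi$ regular if all its norms are finite, as they are for $n$ and $\nu$. Constants $C$ below depend only on $t_f$, the ranges of $\kappa$ and $\nu_0$, and the indices of the norms and powers involved. We enlarge $t_f$ by $\pi$ so that it covers every revival in Eq. (4).

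The basic identity is

$$
\langle e^{-i\eta p}e^{ik\cdot X}\rangle=e^{ik_zz}\,e^{-(k_p-\eta)^2/2}. \tag{8}
$$

Together with its $\eta$ derivative, it gives, for every $N$ and for $\ell=0,1$,

$$
\|\langle p^\ell e^{-i\eta p}\phi\rangle\|_r\le C(1+|\eta|)^{-N}\|\phi\|_{r+N}. \tag{9}
$$

Hence $K$ preserves regularity. So does $U(t)$, whose generator is free motion plus an operator bounded in every norm. All $a_j$ and $b_j$ are therefore regular.

The key estimate is a form of velocity averaging [16] that requires no derivatives. For $G\ge1$ and $t\le t_f$,

$$
\int_0^t\|\langle e^{-i\eta p}\phi\rangle\|\,dt'\le C\epsilon\Big(\|\phi(0)\|+\int_0^t\|D\phi\|\,dt'\Big). \tag{10}
$$

To prove it, use Duhamel's formula to write $\phi$ as a superposition of freely moving plane waves, whose total weight is at most the quantity in parentheses. For each wave, $k_p(t')-\eta(t')=R\cos(t'-t_0)-G$ for some $R\ge0$ and $t_0$. By Eq. (8) it suffices to show that

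$$
\int_0^{2\pi}e^{-(R\cos t-G)^2/2}\,dt\le C\,G^{-1/2}
$$

uniformly in $R$. For $R\le G/2$ the integrand is at most $e^{-G^2/8}$. For $R>G/2$, the time that $R\cos t$ spends in any unit interval is at most $CR^{-1/2}$, because arccos is Hölder continuous with exponent $1/2$. Summing the Gaussian over unit intervals proves Eq. (10).

Next we interpolate the recursion. For $2\pi j\le t<2\pi(j+1)$ let $b_*=U(t-2\pi j)b_j$. Let $a_*$ be the continuous solution of

$$
Da_*=(in\langle b_*\rangle-\nu)a_*,\qquad a_*(0)=1 .
$$

Then $a_*(2\pi j)=a_j$. Every norm of $a_*-1$, $Da_*$ and $b_*$ is at most $C(\kappa+\nu_0)$.

Put $\Delta=a-a_*$ and $E(t)=\int_0^t\|D\Delta\|\,dt'$, so that $\|\Delta\|\le E$. Equations (2) can be solved by iteration in the norm $\|\cdot\|$ for as long as $a$ and $b$ stay bounded in it. Consider times for which $E\le1$. Equation (10) gives $\int_0^t\|A\|\,dt'\le C\epsilon$. Since

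$$
b(t)=\frac{\kappa}{\epsilon}\int_0^tU(t-t')\,Q_{\eta(t')}[a(t')]\,dt' \tag{11}
$$

and $\|Q_\eta[a]\|\le\|A\|\,\|a\|$, it follows that $\|b\|\le C\kappa$. Define $\tilde b$ by Eq. (11) with $a_*$ in place of $a$. We have

$$
\|Q_\eta[a]-Q_\eta[a_*]\|\le\|\langle e^{-i\eta p}\Delta\rangle\|\,\|a\|+\|\langle e^{-i\eta p}a_*\rangle\|\,\|\Delta\|,
$$

so two more uses of Eq. (10) give

$$
\|b-\tilde b\|\le C\kappa E(t). \tag{12}
$$

To compare $\tilde b$ with $b_*$, we use the weighted norm $\mathcal N(\phi)=\|f^{1/2}\phi\|\le C\|\phi\|$. Free motion preserves $f$, and

$$
f^{1/2}\langle\phi\rangle=M^{1/2}\int M^{1/2}(f^{1/2}\phi)\,dp .
$$

Thus $U(t)$ is bounded in $\mathcal N$, and similarly $\|n\langle\phi\rangle\|\le C\mathcal N(\phi)$. The weight absorbs the factors $z$ and $p$ in the generator of $U$, so

$$
\mathcal N\big([U(t)-U(t')]\phi\big)\le C|t-t'|\,\|\phi\|_1 .
$$

It also absorbs these factors in $\partial_{t'}a_*=Da_*-p\,\partial_za_*+z\,\partial_pa_*$ and in $\partial_\eta e^{-i\eta p}$. For $q(\eta,t')=Q_\eta[a_*(t')]$ and $\eta\ge0$, Eq. (9) then gives

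$$
\|q\|_1+\mathcal N(\partial_\eta q)+\mathcal N(\partial_{t'}q)\le C(1+\eta)^{-N}
$$

for every $N$.

Split the integral for $\tilde b$ into windows $t'=2\pi j+\epsilon\tau$ with $|\epsilon\tau|\le\pi$. In each window,

$$
\eta\ge\tau^2/5,\qquad 0\le\tau^2/2-\eta\le\epsilon^2\tau^4/24 .
$$

For $2\pi j\le t$, the integrand therefore differs from $U(t-2\pi j)Q_{\tau^2/2}[a_j]$ by at most $C\epsilon(1+|\tau|)^{-2}$ in $\mathcal N$. Integrating the latter expression over all $\tau$, or over $\tau>0$ for $j=0$, and summing with the factor $\kappa$, gives exactly $b_*$.

Let $d$ be the distance from $t$ to the nearest multiple of $2\pi$. The ranges of $\tau$ just added lie at $|\tau|\ge d/\epsilon$, as does any part of the next window that precedes $t$. Consequently

$$
\|n\langle\tilde b-b_*\rangle\|\le C\kappa\big[\epsilon+(1+d/\epsilon)^{-2}\big], \tag{13}
$$

and the time integral of the right side is $O(\kappa\epsilon)$.

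Finally, Eq. (2) gives

$$
D\Delta=in\langle b-b_*\rangle\,a+(in\langle b_*\rangle-\nu)\Delta+(\nu-inb)\,e^{i\eta p}A .
$$

Equations (10), (12) and (13) imply $E(t)\le C(\kappa+\nu_0)\epsilon+C\int_0^tE\,dt'$. Grönwall's inequality yields $E\le C(\kappa+\nu_0)\epsilon$. For large $G$ this is less than 1, so the estimates hold up to $t_f$.

We may thus replace $a$ by $a_*$ in $A$. Replacing $a_*(t)$ by $a_j$ costs, by Eq. (9), at most $C(\kappa+\nu_0)(1+|z|)\,\epsilon|\tau|/(1+\eta)$, and $|\tau|/(1+\eta)$ is bounded. This proves the first bound in Eq. (4). The second follows from $|u|=|b/\lambda|\le C\kappa/|\lambda|$, with $u=0$ if $\lambda=0$.

To prove (II), we evaluate $a_1$ for a uniform collision rate. Euler's integral for ${}_1F_1$ turns Eq. (5) into

$$
h(x)=h_1x\,\overline{e^{-\theta x^2/2}}, \tag{14}
$$

where the bar averages $\theta\in(0,1)$ with weight proportional to $[\theta(1-\theta)]^{-1/4}$. Thus $h$ is odd, bounded and positive for $x>0$, and it exceeds a constant times $x^{-1/2}$ for $x\ge1$. The symmetry $\theta\to1-\theta$ gives $h(-ix)=-ie^{x^2/2}h(x)$.

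An atom that collides at times $t_1<\dots<t_l<t$ reaches the position $\alpha z(0)+\beta p(0)+\zeta$. Here

$$
\alpha=\gamma\cos t_1,\qquad\beta=\gamma\sin t_1,\qquad\gamma=\prod_{i=1}^l\cos(t_{i+1}-t_i),\qquad t_{l+1}=t,
$$

and $\zeta$ is an independent centered Gaussian of variance $1-\gamma^2$. If there is no collision, $\gamma=1$ and $t_1=t$.

Under the weight $e^{-z^2}M(p)$ contained in $fb_0$, the final position has variance $V=1-\alpha^2/2$ and covariance $\beta$ with $p(0)$. Inserting the integral in Eq. (5), doing the Gaussian averages and rescaling $\xi$ gives $a_1=e^{-2\pi\nu_0-i\kappa\chi}$, with

$$
\chi(z,p)=\int_0^{2\pi}\mathbb E\left[\frac{e^{-z_t^2/2V}}{\sqrt2\,(VW)^{1/4}}\,h\!\left(\frac{\beta z_t}{\sqrt{VW}}\right)\right]dt . \tag{15}
$$

Here $W=2-\gamma^2$, and $\mathbb E$ averages over collision times. For $\nu_0=0$ this is another form of Eq. (6).

The function $\chi(0,p)$ is entire in $p$ and bounded on horizontal strips. Shifting the $p$ contour shows that $A_1(0,\eta)$, itself entire and real for real $\eta$, decays faster than any exponential. Fourier inversion therefore extends to $p=-iy$:

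$$
\int_{-\infty}^{\infty}A_1(0,\eta)\,e^{\eta y}\,d\eta=\sqrt{2\pi}\,\exp\big[y^2/2-2\pi\nu_0-\kappa\tilde\chi(y)\big]. \tag{16}
$$

Using $W+\beta^2=2V$, we find

$$
\tilde\chi(y)=i\chi(0,-iy)=\int_0^{2\pi}\mathbb E\left[\frac{e^{y^2\sin^2t/W}}{\sqrt2\,(VW)^{1/4}}\,h\!\left(\frac{\beta y\sin t}{\sqrt{VW}}\right)\right]dt .
$$

Histories without collisions have probability at least $e^{-2\pi\nu_0}$ and a nonnegative integrand. For large $y$, the interval $|t-\pi/2|\le1/y$ alone contributes at least a positive constant times $y^{-3/2}e^{y^2}$.

For all other histories $\gamma^2\le\cos^2(t-t_l)$, which implies

$$
\frac{\sin^2t}{W}\le1-\tfrac12\cos^2t-\tfrac12\sin^2(t-t_l).
$$

The last collision time $t_l$ has probability density at most $\nu_0$. Integration over $t$ and $t_l$ therefore bounds their contribution in magnitude by $C\nu_0y^{-2}e^{y^2}$. The collisionless histories dominate, and the right side of Eq. (16) tends to zero as $y\to\infty$.

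We conclude with an argument of Landau's type [17]. Suppose that $A_1(0,\eta)$ had a single sign for $\eta\ge\eta_0\ge0$. Being analytic and not identically zero, it would be bounded away from zero on some interval beyond $\eta_0$. That interval would make the left side of Eq. (16) grow in magnitude faster than $e^{\eta_0y}$, a contradiction. There are thus infinitely many sign changes. By Eq. (4), any finite number of them carries over to the real function $A(0,t)$ at large $G$. This proves (a).

For $\nu=\nu_0n$ and $\kappa=0$, the exponent in Eq. (16) becomes

$$
y^2/2-\nu_0\int_0^{2\pi}e^{y^2\sin^2t/2}\,dt,
$$

which also tends to $-\infty$. The same argument applies, so density-dependent collisions provide a second mechanism for central collapse. Since $A_1$ is continuous in $\kappa$ and $\nu_0$, part (b) follows from this case and from (a) with $\nu_0=0$.

For (c), set $\nu_0=0$ and $s=\sin^2t$, so that $V=(1+s)/2$ and $W=1$. Now $\kappa\to0$ as $G\to\infty$, and the error in Eq. (4) is $O(\kappa^2/\lambda^2)$. Uniformly in $\eta$,

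$$
A(0,t)=e^{-\eta^2/2}-\kappa I(\eta)+O(\kappa^2),\qquad I(\eta)=\langle\chi(0,p)\sin\eta p\rangle .
$$

With $L=1+s/V$, Eqs. (5) and (15) give

$$
I=\int_0^{2\pi}\!dt\int_0^\infty\!\frac{e^{-\xi^2/2}\,d\xi}{4V^{1/4}\sqrt{\xi L}}\Big[e^{-(\eta-\xi s/\sqrt V)^2/2L}-e^{-(\eta+\xi s/\sqrt V)^2/2L}\Big].
$$

The integrand is nonnegative, and at $t=\pi/2$, $\xi=\eta/3$ its leading exponent is $-\eta^2/6$. A fixed small neighborhood of this point gives $I\ge e^{-\eta^2/5}$ for large $\eta$. Choosing the time so that $e^{-\eta^2/2}=\kappa^2$, we obtain $A(0,t)\le-\kappa^{9/5}+O(\kappa^2)<0$. Since $A(0,2\pi)\to1$, a zero lies in between.

It remains to prove (III). In Eq. (6), write $1/|X|=(2/\sqrt\pi)\int_0^\infty e^{-v^2|X|^2}dv$. Each $v$ contributes a centered Gaussian in $z$ times

$$
\int_0^\infty M(p')h(p')\big[e^{-v^2(p-p')^2}-e^{-v^2(p+p')^2}\big]dp' ,
$$

which is positive for $p>0$. Thus $\chi$ is odd in $p$, and for $p>0$ it is positive and decreases strictly to zero with $|z|$.

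We need two explicit bounds at the center. Equations (14) and (15) give

$$
\chi(0,p)=\frac{h_1p}{\sqrt2}\int_0^{2\pi}s\,V^{-3/4}\;\overline{e^{-\rho p^2/2}}\,dt,\qquad \rho=\frac{s(1+s\theta)}{V}.
$$

For an upper bound, use $pe^{-\rho p^2/2}\le(e\rho)^{-1/2}$. Convexity gives $V^{-1/4}\le1.19-0.19s$ and $\overline{(1+s\theta)^{-1/2}}\le1-0.146s$. Hence

$$
\chi(0,p)\le\frac{h_1}{\sqrt{2e}}\int_0^{2\pi}\sqrt s\,(1.19-0.19s)(1-0.146s)\,dt<1.21 . \tag{17}
$$

For a lower bound, apply Jensen's inequality with the probability measure $s\,dt/\pi$ and the average over $\theta$. The means of $V$ and $\rho$ are $7/8$ and $\sqrt2-1/4<7/6$, so for $p\ge0$

$$
\chi(0,p)\ge\frac{\pi h_1}{\sqrt2}\Big(\frac87\Big)^{3/4}p\,e^{-7p^2/12}\ge1.78\,p\,e^{-7p^2/12}. \tag{18}
$$

By Eq. (17), $0<\kappa\chi<\pi$ whenever $p>0$ and $0<\kappa\le5/2$. Therefore $A_1(z,0)=\langle\cos\kappa\chi\rangle$ increases strictly with $|z|$ toward 1, and $\partial_\kappa A_1=-\langle\chi\sin\kappa\chi\rangle<0$. For $\kappa\le1.29$ we have $\kappa|\chi|<\pi/2$, so $A_1>0$.

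At $\kappa=5/2$, Eq. (18) gives $A_1(0,0)\le\langle\cos x\rangle$ with $x=4.45\,p\,e^{-7p^2/12}$. The moments of $x$ are

$$
\langle x^{2l}\rangle=4.45^{2l}\,(2l-1)!!\,(1+7l/3)^{-l-1/2}.
$$

The eighth-order Taylor polynomial bounds the cosine from above, so

$$
A_1(0,0)\le1-1.626+0.642-0.111+0.011<0 ,
$$

where each term has been rounded upward. The threshold and the motion of the nodes now follow from monotonicity. Lastly, $A(0,2\pi)$ is real, is continuous in $G$, and lies within $O(\lambda^{-2})$ of $A_1(0,0)$, which crosses zero at $\kappa_c$ with nonzero slope. This gives Eq. (7) and completes the proof.

The solution makes the two-lobe picture of Ref. [8] quantitative. During the initial dephasing, the ISRE converts the phase gradient into the longitudinal spin current $b_0$. This current oscillates as a dipolar spin wave while the transverse spin is hidden in fine phase-space stripes. Its mean field gives opposite phases $\mp\kappa\chi$ to counterpropagating atoms, which interfere when the stripes unwind. The effect also accumulates. Without collisions, Eq. (3) gives $b_j=(2j+1)b_0+O(\kappa^2)$ and hence $a_j=1-ij^2\kappa\chi+O(\kappa^2)$ at fixed $j$.

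These results concern Eq. (1), which neglects trap anharmonicity and the mechanical forces from the differential potential and the mean field. Statements (I)–(III) are asymptotic, and we have not evaluated the constants in Eq. (4). The data of Ref. [8] correspond to $G\approx0.2$–$0.3$, where only the three general facts apply, so their agreement with the ordering of edge and central collapse in (III) is qualitative. For orientation, $G=100$ and $|\lambda|=4.5$ give $\kappa\approx2$, and would require about $h\times3.6$ kHz/mm in the same trap. A species with a smaller scattering length would reduce $\nu_0/|\lambda|$ and make the revival easier to see.

We have derived the local coherence of an interacting trapped gas at every revival in a strong gradient, and proved that it develops exact nodes. At any gradient, a reversal of the central fringe sign certifies such a node without requiring a measurement of vanishing contrast. For a sensor timed to a revival, matching the trap period is not sufficient: the exchange phase $j^2\lambda^2G^{-1/2}$ must also be kept small.

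---

[1] A. D. Cronin, J. Schmiedmayer, and D. E. Pritchard, Rev. Mod. Phys. **81**, 1051 (2009).

[2] C. Deutsch *et al.*, Phys. Rev. Lett. **105**, 020401 (2010).

[3] C. Lhuillier and F. Laloë, J. Phys. (Paris) **43**, 197 (1982); **43**, 225 (1982).

[4] H. J. Lewandowski, D. M. Harber, D. L. Whitaker, and E. A. Cornell, Phys. Rev. Lett. **88**, 070403 (2002); J. M. McGuirk *et al.*, Phys. Rev. Lett. **89**, 090402 (2002).

[5] O. Farion, M. Pourzand, and J. M. McGuirk, arXiv:2608.07840 (2026).

[6] J. E. Williams, T. Nikuni, and C. W. Clark, Phys. Rev. Lett. **88**, 230405 (2002).

[7] J. N. Fuchs, D. M. Gangardt, and F. Laloë, Phys. Rev. Lett. **88**, 230404 (2002); M. Ö. Oktel and L. S. Levitov, Phys. Rev. Lett. **88**, 230403 (2002).

[8] J. M. McGuirk and L. F. Zajiczek, arXiv:1008.4428 (2010).

[9] J. Xu, Q. Gu, and E. J. Mueller, Phys. Rev. A **91**, 043613 (2015).

[10] A. P. Koller, J. Mundinger, M. L. Wall, and A. M. Rey, Phys. Rev. A **92**, 033608 (2015).

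[11] F. Piéchon, J. N. Fuchs, and F. Laloë, Phys. Rev. Lett. **102**, 215301 (2009); S. S. Natu and E. J. Mueller, Phys. Rev. A **79**, 051601 (2009).

[12] A. P. Koller, M. L. Wall, J. Mundinger, and A. M. Rey, Phys. Rev. Lett. **117**, 195302 (2016).

[13] R. Ragan and J. Baggett, arXiv:cond-mat/0502211 (2005); T. Enss, Phys. Rev. A **91**, 023614 (2015).

[14] R. Carles, Ann. Inst. H. Poincaré C **20**, 501 (2003), arXiv:math/0702656.

[15] J.-L. Joly, G. Métivier, and J. Rauch, Ann. Inst. Fourier **44**, 167 (1994).

[16] F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, J. Funct. Anal. **76**, 110 (1988).

[17] E. Landau, Math. Ann. **61**, 527 (1906).
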